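\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ac}{\widetilde\alpha_{\mathsf c}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mm}{\mathfrak m}

\title{Loop soup percolation\\ and Green dimension on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach to every infinite transient weighted graph an exponent
$D\in[0,2]$, defined by cutset sums of partial Green correlations. We
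prove that the critical intensity of the Brownian loop soup on the cable
system lies between $1/2$ and $1-D/2$. Killing is allowed, and nothing
beyond local finiteness is assumed. Both endpoints are attained for every
value of $D$. On trees, $D$ is the Hausdorff dimension of the Green boundary
and the threshold is $1-D/2$, as M\"onch proved for proper trees without
killing. We sharpen this formula to a capacity criterion: at each intensity
$\alpha\in(0,1)$, the percolation probability on a tree is between
$\alpha/2$ and $2$ times the $2(1-\alpha)$-dimensional capacity of the
boundary. This decides percolation at the threshold, and both outcomes
occur at every threshold in $(0,1)$. The passage from trees to graphs rests
on a comparison theorem. For a given Green correlation between two points,
trees maximize the connection probability when $\alpha\le1/2$ and minimize
it when $\alpha\ge1/2$.
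\end{abstract}

\section{Introduction and discussion of main results}

Two theorems of Lyons describe independent percolation on a tree. The
first~\cite{Ly90} computes the critical probability from the dimension of
the boundary. The second~\cite{Ly92} estimates the percolation probability
by a capacity, and so also decides what happens at the critical point.

The Brownian loop soup is a Poisson collection of loops with an intensity
parameter $\alpha$; see Lawler and Werner~\cite{LW} and Le Jan~\cite{LJ}.
On the cable system of a graph, its clusters at $\alpha=1/2$ are the sign
clusters of the Gaussian free field, by a theorem of Lupu~\cite{Lu16}.
Drewitz, Pr\'evost and Rodriguez~\cite{DPR} gave a condition under which
these clusters are bounded. Chang, Du and Li~\cite{CDL} proved percolation
at all $\alpha>1/2$ on transient graphs with bounded degrees and bounded
conductances, and asked which graphs have threshold $1/2$.

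M\"onch~\cite{M} recently obtained the loop soup version of the first
theorem of Lyons. On a transient tree with proper cable metric and no
killing, the threshold is $1-D_G/2$, where $D_G$ is the dimension of the
boundary in a metric built from the Green function. His theorem leaves the
behaviour at the threshold open in general, and it does not apply to graphs
with cycles.

We address both points. Theorem~\ref{thm:main} extends the dimension to all
transient graphs and shows that the threshold always lies between the tree
value and $1/2$. Proposition~\ref{prop:sharp} shows that these bounds cannot
be improved in terms of the dimension. Theorem~\ref{thm:capacity} is the
loop soup version of the second theorem of Lyons.

\subsection{The model and the threshold theorem}

Let $G$ be a connected locally finite graph with conductances
$c_e\in(0,\infty)$; multiple edges are allowed. Some leaves may be declared
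\emph{absorbing}. Killing at rate $k$ at a vertex is represented by an
absorbing leaf attached with conductance $k$. The word \emph{vertex} will
exclude absorbing leaves. The cable system $\widetilde G$ replaces each
edge $e$ by an interval of length $(2c_e)^{-1}$, that is, of resistance
$c_e^{-1}$, and omits the absorbing leaves. We consider the minimal
diffusion on $\widetilde G$ with energy
$\mathcal E(f)=\frac12\int|f'|^2$. If it is transient, we call $G$ a
\emph{network}. This is our only standing assumption.

Let $g$ be the Green function, normalized so that $g(x,x)$ is the effective
resistance from $x$ to infinity and the absorbing leaves. For a closed set
$B$, let $g_B$ be the Green function with additional killing on $B$, and put
\[
 \rho_B(u,v)=\frac{g_B(u,v)}{\sqrt{g_B(u,u)g_B(v,v)}},\qquad
 \rho=\rho_\emptyset .
\]
If $\varphi$ is the Gaussian free field with covariance $g$, then
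$\rho_B(u,v)$ is the correlation of $\varphi_u$ and $\varphi_v$ given
$\varphi$ on $B$.

Under $\Pp_\alpha$, the soup is a Poisson process of intensity $\alpha\nu$,
where $\nu$ is the Brownian loop measure normalized as
in~\cite[Section~2]{Lu16}. A cluster is a maximal union of loops that are
joined by finite chains of intersecting loops. We write $u\lr v$ if $u$ and
$v$ are in the same cluster, and $p_\alpha(u,v)$ for the probability of
this event. We write $u\lr\infty$ if the cluster of $u$ contains infinitely
many vertices. For a proper cable metric, this means that the cluster is
unbounded. Fix a root vertex $o$ and set
\[
 \ac(G)=\inf\{\alpha>0:\Pp_\alpha(o\lr\infty)>0\}.
\]
By the Harris inequality, this is also the threshold for the existence of
an infinite cluster.

A \emph{cutset} is a finite set $\Pi\subset\widetilde G\setminus\{o\}$ such
that the component of $o$ in $\widetilde G\setminus\Pi$ has finitely many
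vertices. For an enumeration $x_1,\dots,x_n$ of $\Pi$, put
\begin{equation}\label{eq:rhoi}
 \rho_i=\rho_{\{x_1,\dots,x_{i-1}\}}(o,x_i).
\end{equation}
The \emph{Green dimension} of an infinite network is
\begin{equation}\label{eq:D}
 D(G)=\inf\Bigl\{t>0:\ \inf\sum_i\rho_i^{\,t}=0\Bigr\},
\end{equation}
where the inner infimum runs over all enumerated cutsets. The conditioning
in \eqref{eq:rhoi} prevents strongly correlated points of a cutset from
being counted repeatedly. A related overcounting in Bernoulli percolation
was found by Kahn~\cite{Ka}; see also Tang~\cite{Ta}.

If $G=T$ is a tree, let $\partial T$ be its set of infinite rays from $o$.
Following~\cite{M}, give it the ultrametric
$\delta(\xi,\eta)=\rho(o,\xi\wedge\eta)$ for $\xi\ne\eta$, where
$\xi\wedge\eta$ is the last vertex shared by the two rays.

\begin{theorem}\label{thm:main}
For every infinite network $G$, the number $D=D(G)$ belongs to $[0,2]$,
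does not depend on the root, and satisfies
\begin{equation}\label{eq:main}
 \min\Bigl\{\frac12,\,1-\frac D2\Bigr\}\le\ac(G)\le
 \max\Bigl\{\frac12,\,1-\frac D2\Bigr\}.
\end{equation}
If $G=T$ is a tree, then $D=\dim_{\mathrm H}(\partial T,\delta)$ and
$\ac(T)=1-D/2$.
\end{theorem}

For proper trees without killing, the formula for $\ac(T)$ in terms of the
boundary dimension is the main theorem of~\cite{M}. The trees constructed
there attain the value $1-D/2$ for every $D\in[0,2]$. The other endpoint is
attained as well.

\begin{proposition}\label{prop:sharp}
For every $d\in[0,2]$ there is an infinite network without killing such
that $D(G)=d$ and $\ac(G)=1/2$.
\end{proposition}

Thus the identity $\ac=1-D/2$ is false on general graphs, and
\eqref{eq:main} is its optimal replacement. In particular, $D=1$ is
sufficient for $\ac=1/2$, and it is the only value of $D$ that determines
the threshold. It is not a necessary condition, so the question of Chang,
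Du and Li is answered only in part. Here is a simple case in which $D$ can
be computed.

\begin{corollary}\label{cor:bounded}
Let $G$ be an infinite network, and let $x$ range over its vertices.
\begin{enumerate}
\item If $\inf_xg(x,x)>0$ and the diffusion avoids the absorbing leaves
with positive probability, then $D\ge1$ and $\ac\le1/2$.
\item If $\sup_xg(x,x)<\infty$, then $D\le1$ and $\ac\ge1/2$.
\end{enumerate}
\end{corollary}

The first part removes the degree bound from~\cite[Remark~9(1)]{CDL}. It
applies, for instance, to every network without killing in which the total
conductance at a vertex is bounded. The bound on $\ac$ in the second part
also follows from~\cite{DPR}.

\subsection{Trees: capacity and percolation at the threshold}

For a tree $T$, a closed set $F\subseteq\partial T$ and $t>0$, define
\[
 \mathcal I_t(\mu)=\iint\delta(\xi,\eta)^{-t}\,d\mu(\xi)\,d\mu(\eta),
 \qquad \Cp_t(F)=\sup_\mu\frac1{\mathcal I_t(\mu)},
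\]
where $\mu$ ranges over the probability measures on $F$. Write $o\lr F$ if
the cluster of $o$ contains a ray from $F$.

\begin{theorem}\label{thm:capacity}
Let the network $T$ be an infinite tree. For every $0<\alpha<1$ and every
nonempty closed $F\subseteq\partial T$,
\begin{equation}\label{eq:capacity}
 \frac\alpha2\,\Cp_{2(1-\alpha)}(F)\le\Pp_\alpha(o\lr F)
 \le2\,\Cp_{2(1-\alpha)}(F).
\end{equation}
In particular, if $0<D<2$, there is percolation at $\ac(T)$ if and only if
$\Cp_D(\partial T)>0$.
\end{theorem}

A lower bound of this form, with a different constant, is proved
in~\cite{M} under the hypotheses made there. The upper bound is new. At
$\alpha=1/2$ the theorem says that the cable free field has an infinite
sign cluster with positive probability exactly when $\Cp_1(\partial T)>0$.
The closest earlier result we know is a capacity criterion of Pemantle and
Peres~\cite[Section~5]{PP}, for a tree-indexed Gaussian random walk to stay
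nonnegative along some ray.

\begin{proposition}\label{prop:critical}
Let $a>1/2$ and $\gamma\in\mathbb R$. On the rooted binary tree, give
conductance $a^n(n+1)^{-\gamma}$ to the edges between generations $n$ and
$n+1$. Then $D=\log4/\log(4a)$, and there is percolation at $\ac$ if and
only if $\gamma D>2$.
\end{proposition}

Every threshold in $(0,1)$ therefore occurs both with and without an
infinite cluster at criticality. We have no analogous criterion on general
graphs.

\subsection{Trees are extremal for the two-point function}

Let $I_q(1-\alpha,\alpha)$ be the distribution function of the
$\operatorname{Beta}(1-\alpha,\alpha)$ law. M\"onch~\cite{M} showed that on
trees $p_\alpha(u,v)=I_{\rho(u,v)^2}(1-\alpha,\alpha)$. At $\alpha=1/2$ this
is Lupu's arcsine formula~\cite{Lu16}, which holds on every graph. At the
other intensities, one inequality survives.

\begin{theorem}\label{thm:twopoint}
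Let $u\ne v$ be cable points of a finite or infinite network, and let
$q=\rho(u,v)^2$. Then
\begin{align*}
 p_\alpha(u,v)&\le I_q(1-\alpha,\alpha)\le q^{1-\alpha}
   &&\text{for }0<\alpha\le1/2,\\
 p_\alpha(u,v)&\ge I_q(1-\alpha,\alpha)\ge\alpha\,q^{1-\alpha}
   &&\text{for }1/2\le\alpha<1.
\end{align*}
\end{theorem}

For example, $p_\alpha(0,x)\le K_d|x|^{-2(1-\alpha)(d-2)}$ on the cable
system of $\mathbb Z^d$, $d\ge3$, for all $\alpha\le1/2$. The exponent
$1-\alpha$ also governs annulus crossings in the planar continuum soup; see
Jego, Lupu and Qian~\cite{JLQ} and Enguehard~\cite{En}.

Section~\ref{sec:proofs} contains the proofs. After the preliminaries in
Subsection~\ref{sec:prelim}, we prove Theorem~\ref{thm:capacity} in
Subsection~\ref{sec:trees} and Theorem~\ref{thm:twopoint} in
Subsection~\ref{sec:comparison}. Subsection~\ref{sec:linear} provides the
deterministic estimates used in Subsection~\ref{sec:threshold} to prove
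Theorem~\ref{thm:main} and Corollary~\ref{cor:bounded}.
Subsection~\ref{sec:examples} treats the two families of examples.

\section{Proofs}\label{sec:proofs}

On a tree, we average the connection probabilities against an exponential
law for the occupation field. This turns the recursion of the soup into a
recursion dominated by independent percolation.

On a graph, we vary the length of a boundary cable. The resulting evolution
equation differs from the one-dimensional equation by $\alpha-1/2$ times a
term of fixed sign, and a maximum principle gives the comparison with
trees. A union bound then gives the lower bound in \eqref{eq:main}. For the
upper bound we use a sprinkling argument in the manner of~\cite{DCT,CDL}.
The main work is to show that a cutset with few pivotal loops can be
enumerated so that the sum in \eqref{eq:D} is small.

For $0<\alpha<1$ we always write $s=2(1-\alpha)$. The variables $Z_b$ are
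independent, with the Gamma law of shape $b$ and scale one, and
\[
 \psi_\alpha(z)=\Pp(Z_{1-\alpha}>z).
\]
The letters $K$ and $c$ denote positive constants that may change from line
to line.

\subsection{Loops, energy and the tree formulas}\label{sec:prelim}

We use the following facts from~\cite{LJ} and~\cite[Section~2]{Lu16}. The
loops avoiding a closed set form the soup of the diffusion killed on that
set. A given point is almost surely visited, and $\nu$-almost every loop
that visits it covers a neighbourhood of it. Given their total local time
at a point, the loops through that point decompose into a Poisson process
of excursions. The occupation field $\ell$ is continuous, the clusters are
the components of $\{\ell>0\}$, and for finite $\Pi$ and $\lambda\ge0$,
\begin{equation}\label{eq:laplace}
 \E_\alpha\exp\Bigl(-\sum_{x\in\Pi}\lambda_x\ell(x)\Bigr)
 =\det\bigl(I+g|_\Pi\operatorname{diag}(\lambda)\bigr)^{-\alpha}.
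\end{equation}

Let $H_B(u,v)$ be the probability of hitting $v$ before $B$ from $u$. Then
\begin{equation}\label{eq:hit}
 \rho_B(u,v)^2=H_B(u,v)H_B(v,u)=1-\frac{g_{B\cup\{v\}}(u,u)}{g_B(u,u)} .
\end{equation}
Hence $\rho_B$ decreases as $B$ grows, and
$\rho_B(u,w)\ge\rho_B(u,v)\rho_B(v,w)$, with equality on a tree when $v$
lies between $u$ and $w$. Let $F_n$ be the set of vertices at graph
distance $n$ from $o$. Since the diffusion is minimal,
\begin{equation}\label{eq:minimal}
 g_{F_n}(o,o)\uparrow g(o,o).
\end{equation}
In particular, $\rho(o,x)\to0$ as the vertex $x$ leaves every finite set.

Let $\Pi$ be a finite set of cable points or absorbing leaves, and let $A$
be a compact subset of $\widetilde G\setminus\Pi$. For
$a\in\mathbb R^\Pi$, let $\Lambda^A(a)$ be the least energy of a function
that equals $a$ on $\Pi$ and vanishes on $A$, at the other absorbing leaves
and at infinity. We identify quadratic forms with symmetric matrices and
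put
\[
 \Lambda=\Lambda^\emptyset,\qquad Q_A=\Lambda^A-\Lambda .
\]
For $x\ne y$, the number $-\Lambda^A_{xy}$ is the current leaving at $y$
when $x$ has potential one and the rest of $\Pi\cup A$ is grounded. By the
maximum principle it is nonnegative and decreasing in $A$. Therefore
\begin{equation}\label{eq:signs}
 \Lambda_{xy}\le\Lambda^A_{xy}\le0\quad(x\ne y),\qquad
 Q_A\text{ is positive semidefinite with nonnegative entries.}
\end{equation}

If $\Pi$ consists of cable points, then $\Lambda^A=(g_A|_\Pi)^{-1}$, and
\begin{equation}\label{eq:dirichlet}
 \Lambda(f)=\sum_{\{x,y\}}b_{xy}(f_x-f_y)^2+\sum_xk_xf_x^2
 \qquad\text{with }b_{xy},k_x\ge0 .
\end{equation}
Apply \eqref{eq:laplace} with and without killing on $A$ and let
$\lambda\to\infty$. This gives
\begin{equation}\label{eq:mass}
 \mm(A,\Pi):=\nu(\text{loops meeting both $A$ and $\Pi$})
 =\log\det\Lambda^A-\log\det\Lambda .
\end{equation}

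We next quote the results on trees from~\cite[Section~2.2]{M}, which build
on Lupu's description of the soup on an interval~\cite{Lu18}. Put
$X(z)=\ell(z)/g(z,z)$, which has the law of $Z_\alpha$. Given $X(u)$, the
fields on the components of the complement of $u$ are independent. Along a
geodesic from $u$, in the parameter $t=-\log\rho(u,\cdot)^2$,
\begin{equation}\label{eq:cir}
 X_t=e^{-t}Y_{e^t-1}\quad\text{in law},\qquad
 dY_r=\sqrt{2Y_r}\,dB_r+\alpha\,dr .
\end{equation}
For $0<\alpha<1$ and $q=\rho(u,v)^2$,
\begin{equation}\label{eq:tree2pt}
 \Pp_\alpha(u\lr v\mid X(u)=z)=1-\psi_\alpha\Bigl(\frac{zq}{1-q}\Bigr),
 \qquad p_\alpha(u,v)=I_q(1-\alpha,\alpha).
\end{equation}
For $\alpha\ge1$ any two points are almost surely connected.

These statements are proved in~\cite{M} for proper trees without killing.
They hold on any compact subtree of a network, provided each component of
its complement is attached at a single point. Indeed, replace each such
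component by a scaled regular tree with the same effective conductance, or
delete it if that conductance is zero. This does not change $g$ on the
subtree, so by \eqref{eq:laplace} it does not change the law of $\ell$
there.

Two consequences hold in every network. For $\alpha\ge1$, the loops inside
a cable cover its interior, so $\widetilde G$ is a single cluster and
$\ac\le1$. For $\alpha<1$, almost surely no cluster accumulates at an
absorbing leaf, because $q\to0$ in \eqref{eq:tree2pt} as $v$ approaches the
leaf along its cable.

Finally, $I_q(1-\alpha,\alpha)=\Pp(Z_{1-\alpha}<q(Z_{1-\alpha}+Z_\alpha))$.
Replacing $Z_\alpha$ by the stochastically larger $Z_1$ gives the upper
bound in
\begin{equation}\label{eq:betabounds}
 \alpha q^{1-\alpha}\le\frac{q^{1-\alpha}}{\Gamma(2-\alpha)\Gamma(\alpha)}
 \le I_q(1-\alpha,\alpha)\le q^{1-\alpha}.
\end{equation}
For the lower bounds, drop the factor $(1-t)^{\alpha-1}\ge1$ from the beta
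density and use $\Gamma\le1$ on $[1,2]$.

\subsection{The capacity criterion on trees}\label{sec:trees}

The function $y^{1-\alpha}$ is a scale function for $Y$. Stopped at its
first zero, $Y^{1-\alpha}$ is a local martingale with integrable supremum on
bounded intervals, and hence a martingale. By \eqref{eq:cir}, for any two
points $x,y$ of a tree,
\begin{equation}\label{eq:eigen}
 \E_\alpha\bigl[X(y)^{1-\alpha}\ind_{\{x\lr y\}}\mid X(x)\bigr]
 =\rho(x,y)^sX(x)^{1-\alpha}.
\end{equation}
We also use
\begin{equation}\label{eq:tilt}
 \Gamma(\alpha)\,\E\bigl[Z_\alpha^{1-\alpha}f(Z_\alpha)\bigr]=\E f(Z_1).
\end{equation}

\begin{proof}[Proof of the bounds \eqref{eq:capacity}]
Let $E_n$ be the set of vertices of depth $n$ on rays of $F$. By
compactness, the events $\{o\lr E_n\}$ decrease to $\{o\lr F\}$.

\emph{Upper bound.} Fix $n$. For a vertex $x$ of depth at most $n$, let
$u_x(z)$ be the probability, given $X(x)=z$, that $x$ is connected to a
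point of $E_n$ in its descendant tree. For a child $y$ of $x$, put
\[
 u_{xy}(z)=\E_\alpha\bigl[u_y(X(y))\ind_{\{x\lr y\}}\mid X(x)=z\bigr].
\]
Conditional independence gives $1-u_x=\prod_y(1-u_{xy})$ when $x$ has depth
less than $n$. Solutions of \eqref{eq:cir} driven by the same Brownian
motion stay ordered. By induction from depth $n$, all these functions are
therefore increasing.

Set $\phi(x)=\E u_x(Z_1)$. Use \eqref{eq:tilt}, condition on $X(y)$, and
apply \eqref{eq:eigen} with $x$ and $y$ exchanged. This gives
\[
 \E u_{xy}(Z_1)
 =\Gamma(\alpha)\,\E_\alpha\bigl[X(x)^{1-\alpha}u_y(X(y))\ind_{\{x\lr y\}}\bigr]
 =\rho(x,y)^s\phi(y).
\]
Nonnegative decreasing functions of $Z_1$ are positively correlated, so
\begin{equation}\label{eq:recursion}
 1-\phi(x)\ge\prod_y\bigl(1-\rho(x,y)^s\phi(y)\bigr).
\end{equation}

Let $\mathbf P$ be independent percolation in which the edge $xy$ is open
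with probability $\rho(x,y)^s$. Its connection probabilities satisfy
\eqref{eq:recursion} with equality and have the same values at depth $n$.
Hence
\[
 \Pp_\alpha(o\lr E_n)=\E u_o(Z_\alpha)\le\phi(o)\le\mathbf P(o\lr E_n).
\]
The theorem of Lyons~\cite{Ly92}, see also~\cite[Theorem~16.3]{LP}, bounds
$\mathbf P(o\lr F)$ by twice the capacity of $F$ for the kernel
$1/\mathbf P(o\lr\xi\wedge\eta)$. This kernel is $\delta^{-s}$. Letting
$n\to\infty$ proves the upper bound.

\emph{Lower bound.} We use the weighted second moment method,
as in~\cite{Ly92,M}. Let $\mu$ be a probability measure on $F$, let $\mu(x)$
be the mass of the rays through $x$, and put
\[
 W=\sum_{x\in E_n}\mu(x)\rho(o,x)^{-s}X(x)^{1-\alpha}\ind_{\{o\lr x\}} .
\]
By \eqref{eq:eigen} and \eqref{eq:tilt}, $\E_\alpha W=1/\Gamma(\alpha)$.

Let $b$ be a vertex and $q=\rho(o,b)^2$. The sum $R=Z_1+Z_{1-\alpha}$ is
independent of $Z_{1-\alpha}/R$, and $\Pp(Z_{1-\alpha}/R\le q)=q^{1-\alpha}$.
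By \eqref{eq:tree2pt} and \eqref{eq:tilt},
\[
 \Gamma(\alpha)\,\E_\alpha\bigl[X(b)^{2-2\alpha}\ind_{\{o\lr b\}}\bigr]
 =\E\bigl[Z_1^{1-\alpha}\ind_{\{Z_{1-\alpha}\le qR\}}\bigr]
 \le q^{1-\alpha}\,\E R^{1-\alpha}\le2\rho(o,b)^s .
\]
For $x,y\in E_n$, condition on $X(b)$ with $b=x\wedge y$ and apply
\eqref{eq:eigen} to both branches. We obtain
\[
 \E_\alpha W^2\le\frac2{\Gamma(\alpha)}\sum_{x,y\in E_n}
   \mu(x)\mu(y)\rho(o,x\wedge y)^{-s}
 \le\frac{2\,\mathcal I_s(\mu)}{\Gamma(\alpha)} .
\]
By the Cauchy--Schwarz inequality,
$\Pp_\alpha(o\lr E_n)\ge(2\Gamma(\alpha)\mathcal I_s(\mu))^{-1}$. Since
$\Gamma(\alpha)\le1/\alpha$, the lower bound follows.
\end{proof}

The last sentence of Theorem~\ref{thm:capacity} follows from
\eqref{eq:capacity} and the tree case of Theorem~\ref{thm:main}, whose proof
uses only \eqref{eq:capacity} from this subsection.

\subsection{Comparison with a single cable}\label{sec:comparison}

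We need a version of Theorem~\ref{thm:twopoint} in which one of the two
points is replaced by a boundary condition. At $\alpha=1/2$ it is an
identity, which follows from the work of Lupu and Werner~\cite{LuW}; the
proof below includes that case.

\begin{proposition}\label{prop:source}
Let $S$ be a finite network, $\Pi$ its set of absorbing leaves, $o$ a cable
point and $0<\alpha<1$. Let $C$ be the closure of the cluster of $o$. For
$a\in[0,\infty)^\Pi$, let $h(a)=\sum_xw_xa_x$ be the value at $o$ of the
harmonic function with boundary values $a$. Put
\[
 u(a)=\E_\alpha e^{-Q_C(a)},\qquad
 v(a)=\psi_\alpha\Bigl(\frac{h(a)^2}{g(o,o)}\Bigr).
\]
Then $u\le v$ if $\alpha\ge1/2$, and $u\ge v$ if $\alpha\le1/2$.
\end{proposition}

\begin{proof}
Fix $\varsigma\in\{-1,1\}$ with $\varsigma(\alpha-1/2)\ge0$ and put
$d=\varsigma(u-v)$. We must show that $d\le0$. The argument is run first for
$\alpha=1/2$, with both signs, and then for the other intensities.

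\emph{Step 1: the induction.} We may assume that $o$ is a non-absorbing
leaf. Otherwise, attach at $o$ a cable of resistance $\epsilon$ with a free
end $o'$. This changes neither $h$ nor the law of $\ell$ on $S$, and
$g(o',o')=g(o,o)+\epsilon$. By \eqref{eq:tree2pt},
$\Pp_\alpha(o\lr o')\to1$ as $\epsilon\to0$. So the claim for $o'$ implies
the claim for $o$.

Suppose that $o$ is the only vertex. Then $S$ is a single cable, say of
resistance $R$. Let $RY$ be the resistance between $C$ and the absorbing
end. By \eqref{eq:tree2pt}, $Y$ has the
$\operatorname{Beta}(1-\alpha,\alpha)$ law, so $YZ_1$ has the law of
$Z_{1-\alpha}$. Since $Q_C(a)=a^2/(RY)$, we get
$u=\Pp(YZ_1>a^2/R)=v$.

We now use induction on the number of vertices. For a given number of
vertices, we use induction on the size of a set $J\subseteq\Pi$ that
contains the support of $a$. The case $J=\emptyset$ is trivial. Fix
$x\in J$, let $y\ne o$ be its neighbour, and let $R$ be the resistance of
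the cable $yx$.

For $0\le r\le R$, let $S_r$ be obtained by shortening this cable to
resistance $r$. In $S_0$ the vertex $y$ is absorbing and carries the value
$a_x$. We split it into one leaf per incident cable, and only the component
of $o$ is relevant. Regard $u,v,d$ as functions on
$[0,R]\times[0,\infty)^J$. The two induction hypotheses give
\begin{equation}\label{eq:bdry}
 d(r,a)\le0\qquad\text{if }r=0\text{ or }a_x=0 .
\end{equation}

\emph{Step 2: continuity.} Realize the soup in $S_r$ by the loops of the
soup in $S$ that stay in $S_r$, and let $C_r$ be the corresponding closed
cluster. For a quadratic form $L$ and $t\ge0$, put
\[
 T_tL(a)=L(a)-\frac{t\,(La)_x^2}{1+tL_{xx}} .
\]
Minimizing over the value at the endpoint of $S_r$ shows that
$\Lambda^A_{r+t}=T_t\Lambda^A_r$ for compact $A\subset S_r$.

Fix $r$ and abbreviate $\Lambda=\Lambda_r$, $L=\Lambda_r^{C_r}$ and
$Q=L-\Lambda$. We have $C_{r+t}=C_r$ unless a loop of $S_{r+t}$ through the
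endpoint of $S_r$ meets $C_r$. So by \eqref{eq:mass},
\begin{equation}\label{eq:stay}
 \Pp_\alpha(C_{r+t}=C_r\mid C_r)
 =\Bigl(\frac{1+t\Lambda_{xx}}{1+tL_{xx}}\Bigr)^\alpha .
\end{equation}
This tends to one as $t\downarrow0$. Also, $C_r$ has positive distance from
the absorbing leaves of $S_r$. Thus, for each fixed $r$, almost surely
$C_{r'}=C_r$ for all $r'$ near $r$. By bounded convergence, $u$ is jointly
continuous.

The functions $w_x$ and $g(o,o)$ of $r\in[0,R]$ are continuous and positive,
so $v$ is jointly continuous too. Moreover,
$Q(a)\ge Q_{\{o\}}(a)=h(a)^2/g(o,o)$. Hence $u$ and $v$ tend to zero as
$a_x\to\infty$, uniformly in the other variables.

\emph{Step 3: the evolution equation.} Fix $r\in(0,R)$, and let $a$ range
over a compact subset of $\{a_x>0\}$. If $C_{r+t}\ne C_r$, then $C_{r+t}$
contains the endpoint of $S_r$, and the exponent in the definition of
$u(r+t,a)$ is at most $K-a_x^2/t$. By \eqref{eq:stay},
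\[
 u(r+t,a)=\E_\alpha\Phi(t)+O(e^{-a_x^2/t}),\qquad
 \Phi(t)=\Bigl(\frac{1+t\Lambda_{xx}}{1+tL_{xx}}\Bigr)^\alpha
          e^{T_t\Lambda(a)-T_tL(a)} .
\]
Put $\xi=(T_tL)_{xx}=L_{xx}/(1+tL_{xx})$ and
$j=((T_tL)a)_x=(La)_x/(1+tL_{xx})$. Then
\[
 \partial_t\log(1+tL_{xx})=\xi,\quad\partial_tT_tL(a)=-j^2,\quad
 \partial_t\xi=-\xi^2,\quad\partial_tj=-\xi j .
\]
By \eqref{eq:signs}, the off-diagonal entries of $T_tL$ are bounded by a
deterministic constant. Hence $|j|\le K(1+\xi)$ and
$T_tL(a)\ge\xi a_x^2-K$. It follows that
$|\Phi''(t)|\le K(1+\xi)^4e^{-\xi a_x^2}$, which is bounded by a
deterministic constant. Therefore, uniformly in $a$,
\begin{equation}\label{eq:expansion}
 u(r+t,a)=u(r,a)+t\,\E_\alpha\Bigl[\bigl((La)_x^2-(\Lambda a)_x^2
   -\alpha Q_{xx}\bigr)e^{-Q(a)}\Bigr]+O(t^2).
\end{equation}

Let $\partial_x$ be the derivative in $a_x$, and let
$\mathcal Df(a)=\frac{d}{d\theta}f(\theta a)|_{\theta=1}$. Since $Q$ and $a$
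have nonnegative entries, both $a_x^2Q_{xx}$ and $a_x(Qa)_x$ lie in
$[0,Q(a)]$. So we may differentiate under the expectation:
\begin{gather*}
 \partial_xu=-2\E_\alpha\bigl[(Qa)_xe^{-Q(a)}\bigr],\qquad
 \mathcal Du=-2\E_\alpha\bigl[Q(a)e^{-Q(a)}\bigr],\\
 \partial_x^2u=\E_\alpha\bigl[(4(Qa)_x^2-2Q_{xx})e^{-Q(a)}\bigr].
\end{gather*}
All three are continuous in $a$ on $\{a_x>0\}$. Put $\lambda=w_x/h(a)$ and
\[
 \mathcal L=\tfrac14\partial_x^2-(\Lambda a)_x\partial_x
 +(\alpha-\tfrac12)\bigl(\lambda\partial_x-\tfrac12\lambda^2\mathcal D\bigr).
\]
Substituting $L=\Lambda+Q$, the coefficient of $t$ in
\eqref{eq:expansion} becomes
\begin{equation}\label{eq:key}
 \mathcal Lu-(\alpha-\tfrac12)\,
 \E_\alpha\bigl[Q(\ind_x-\lambda a)\,e^{-Q(a)}\bigr].
\end{equation}
The expectation is nonnegative because $Q$ is positive semidefinite.

Write $v=V(h,g)$ with $g=g(o,o)$ and $V(h,g)=\psi_\alpha(h^2/g)$. The series
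law gives $\partial_rh=-w_x(\Lambda a)_x$ and $\partial_rg=w_x^2$. From
$z\psi_\alpha''+\alpha\psi_\alpha'=-z\psi_\alpha'$ we get
\[
 V_g=\tfrac14V_{hh}+\frac{2\alpha-1}{4h}V_h .
\]
Together these identities say that $\partial_rv=\mathcal Lv$. Combining this
with \eqref{eq:key},
\begin{equation}\label{eq:sub}
 d(r+t,a)\le d(r,a)+t\,\mathcal Ld(r,a)+O(t^2),
\end{equation}
locally uniformly on $\{a_x>0\}$.

\emph{Step 4: the maximum principle.} Fix $\epsilon,\eta>0$ and put
\[
 \Xi(r,a)=d(r,a)-\eta\log\Bigl(1+\sum_{z\ne x}a_z\Bigr),\qquad
 M(r)=\max\Bigl\{\epsilon,\ \sup_a\Xi(r,a)\Bigr\}.
\]
By Step~2 and \eqref{eq:bdry}, the set $\{\Xi\ge\epsilon\}$ is a compact
subset of $\{r>0,\ a_x>0\}$. Thus $M$ is continuous and $M(0)=\epsilon$.

If $\alpha\ne1/2$, then $h(a)$ is bounded below on this set, uniformly in
$\eta$. For $\alpha>1/2$ this follows from $\epsilon\le d\le1-v$. For
$\alpha<1/2$, use that $u$ decreases in $\alpha$, together with the case
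$\alpha=1/2$:
\[
 \epsilon\le d\le1-u\le1-\psi_{1/2}(h(a)^2/g).
\]
In all cases, $|\alpha-1/2|\lambda^2\le K_\epsilon$ on
$\{\Xi\ge\epsilon\}$, with $K_\epsilon$ independent of $\eta$.

Suppose that $r<R$ and $M(r)>\epsilon$. At a maximizer of $\Xi(r,\cdot)$ we
have $\partial_xd=0$, $\partial_x^2d\le0$ and $0\le\mathcal Dd\le\eta$. So
$\mathcal Ld\le K_\epsilon\eta$ there. As $t\downarrow0$, the maximizers of
$\Xi(r+t,\cdot)$ accumulate only at maximizers of $\Xi(r,\cdot)$. Applying
\eqref{eq:sub} at these points shows that the upper right Dini derivative of
$M$ at $r$ is at most $K_\epsilon\eta$. Hence
$M(R)\le\epsilon+K_\epsilon\eta R$. Letting $\eta\to0$ and then
$\epsilon\to0$ gives $d(R,\cdot)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twopoint}]
A connection uses finitely many loops, so by exhaustion we may assume that
the network is finite. Make $v$ absorbing, split it into leaves, and let $S$
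be the component of $u$. Let $C$ be the closed cluster of $u$ in $S$. Let
$a$ equal one at the leaves coming from $v$ and zero at the others. The
points $u$ and $v$ are not connected exactly when no loop through $v$ meets
$C$. By \eqref{eq:mass},
\[
 1-p_\alpha(u,v)=\E_\alpha\bigl(1+g(v,v)Q_C(a)\bigr)^{-\alpha}
 =\E\exp\Bigl(-Q_C\bigl(\sqrt{Z_\alpha g(v,v)}\,a\bigr)\Bigr),
\]
with $Z_\alpha$ independent of $C$. Here $h(a)=g(u,v)/g(v,v)$, and the Green
function of $S$ at $u$ is $(1-q)g(u,u)$. Proposition~\ref{prop:source}
therefore compares the right-hand side with
\[
 \E\,\psi_\alpha\Bigl(\frac{Z_\alpha q}{1-q}\Bigr)=1-I_q(1-\alpha,\alpha).
\]
The remaining inequalities are \eqref{eq:betabounds}.
\end{proof}

\subsection{Disjoint supports and enumerations}\label{sec:linear}

In this subsection $\Pi$ is a finite set of cable points and
$\Lambda=(g|_\Pi)^{-1}$. A \emph{packing} is a finite family of functions
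$f_j:\Pi\to[0,\infty)$ with disjoint supports and $\Lambda(f_j)=1$.

\begin{lemma}\label{lem:det}
For every packing and every compact $A$ disjoint from $\Pi$,
\[
 \mm(A,\Pi)\ge\sum_j\log\bigl(1+Q_A(f_j)\bigr).
\]
\end{lemma}

\begin{proof}
Put $Q=Q_A$ and $L_t=\Lambda+tQ$ for $0\le t\le1$. Let $F$ be the matrix with
columns $f_j$, and let $N=F^{\mathsf T}L_tF$. The matrix
$L_t^{-1}-FN^{-1}F^{\mathsf T}$ is positive semidefinite, and so is $Q$.
Hence
\[
 \partial_t\log\det L_t=\tr(L_t^{-1}Q)\ge\tr(N^{-1}F^{\mathsf T}QF).
\]
By \eqref{eq:signs} and the disjointness of the supports, the positive
definite matrix $N$ has nonpositive off-diagonal entries. Its inverse
therefore has nonnegative entries, and $(N^{-1})_{jj}\ge1/N_{jj}$. The
entries of $F^{\mathsf T}QF$ are also nonnegative. So the last trace is at
least $\sum_jQ(f_j)/(1+tQ(f_j))$. Integrate over $t$ and use
\eqref{eq:mass}.
\end{proof}

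The next lemma is a variant of the higher-order Cheeger inequalities of
Lee, Oveis Gharan and Trevisan~\cite{LOT} and of Louis, Raghavendra, Tetali
and Vempala~\cite{LRTV}. Like theirs, the proof partitions a spectral
embedding at random.

\begin{lemma}\label{lem:localize}
Let $\kappa$ be a measure on $\Pi$. Let $\chi_1,\dots,\chi_k$ be orthonormal
in $L^2(\kappa)$, vanish on a set $B$, and satisfy
$\Lambda(\chi_l)\le1/\lambda$. Put $m=\lceil3\log(k+1)\rceil$. Then there is
a packing of at least $k/40$ functions that vanish on $B$ and satisfy
$\kappa(f_j^2)\ge\lambda/(64m^3)$.
\end{lemma}

\begin{proof}
Put $\chi=(\chi_1,\dots,\chi_k):\Pi\to\mathbb R^k$ and
$\pi_x=\kappa_x|\chi(x)|^2$, so that $\pi(\Pi)=k$. Let
$\zeta_1,\dots,\zeta_m$ be independent standard Gaussian vectors in
$\mathbb R^k$, and let $U_l=\langle\chi,\zeta_l\rangle$. For
$\omega\in\{-1,1\}^m$ define
\[
 f_\omega=\min_l(\omega_lU_l)^+,\qquad
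 b_\omega=\pi\{x:f_\omega(x)\ge|\chi(x)|/(2m)\}.
\]
The functions $f_\omega$ vanish on $B$, have disjoint supports, and satisfy
$\kappa(f_\omega^2)\ge b_\omega/(4m^2)$. We estimate three expectations.

First, at most one $f_\omega$ is nonzero at any point. Therefore
\[
 \sum_\omega(f_\omega(x)-f_\omega(y))^2\le2\sum_l(U_l(x)-U_l(y))^2,
 \qquad\sum_\omega f_\omega^2\le\sum_lU_l^2 .
\]
By \eqref{eq:dirichlet}, $\E\sum_\omega\Lambda(f_\omega)\le2mk/\lambda$.

Second, if $\chi(x)\ne0$, a union bound gives
$\Pp(\min_l|U_l(x)|<|\chi(x)|/(2m))\le1/2$. Hence
$\E\sum_\omega b_\omega\ge k/2$.

Third, $\sum_y\kappa_y\langle\chi(y),e\rangle^2=1$ for every unit vector
$e$. So, for fixed $x$, the points $y$ for which $\chi(y)$ makes an angle at
most $\pi/3$ with $\chi(x)$ have $\pi$-mass at most four. For any other $y$,
the signs of $U_l(x)$ and $U_l(y)$ agree for all $l$ with probability at most
$(2/3)^m\le1/k$. Hence $\E\sum_\omega b_\omega^2\le5k$.

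Combining the three bounds,
\[
 \E\sum_\omega\Bigl(b_\omega-\frac{b_\omega^2}{40}
   -\frac{\lambda\,\Lambda(f_\omega)}{16m}\Bigr)\ge\frac k4 .
\]
Each term is at most $10$, so in some realization at least $k/40$ terms are
positive. For these terms,
$\kappa(f_\omega^2)>\lambda\Lambda(f_\omega)/(64m^3)$. Normalizing these
functions gives the packing.
\end{proof}

Now fix weights $w_x\ge0$ on $\Pi$ and write $w(f)=\sum_xw_xf(x)$. For
$B\subseteq\Pi$ put
\[
 \sigma_B(x)=\sqrt{g_B(x,x)},\qquad U(B)=w(\sigma_B),\qquad
 \tau(B)^2=\Var\bigl(w(\varphi)\mid\varphi|_B\bigr).
\]
For an enumeration of $\Pi$, define $\Delta_i\ge0$ by
\[
 \Delta_i^2=\tau(\{x_1,\dots,x_{i-1}\})^2-\tau(\{x_1,\dots,x_i\})^2 .
\]

\begin{lemma}\label{lem:sampling}
\textup{(a)} For every $B\subseteq\Pi$ and $n\ge1$, there is $B'\supseteq B$
with $|B'\setminus B|\le n$ and $\tau(B')\le U(B)/\sqrt n$.

\textup{(b)} Let $\tau_j=\min_{|B|\le2^j}\tau(B)$. There is an enumeration of
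$\Pi$ such that, for $0<t\le2$,
\[
 \sum_i\Delta_i^t\le\tau(\emptyset)^t+\sum_{j\ge0}2^{(j+1)(1-t/2)}\tau_j^t .
\]
\end{lemma}

\begin{proof}
Part (a) is Maurey's sampling argument~\cite{Pi}. We may assume that
$U(B)>0$. Let $\varphi^B=\varphi-\E[\varphi\mid\varphi|_B]$. Choose
$y_1,\dots,y_n$ independently with law $w_y\sigma_B(y)/U(B)$. Given the
field, the average
\[
 \frac{U(B)}n\sum_{i=1}^n\frac{\varphi^B_{y_i}}{\sigma_B(y_i)}
\]
has mean $w(\varphi^B)$. Its mean square error is thus at most $U(B)^2/n$.
Some choice of the points achieves this bound, and we add them to $B$.

For (b), choose minimizers $B_j$ for $\tau_j$, taking $B_j=\Pi$ as soon as
this is allowed. List $B_0$, then the new points of $B_1$, and so on. The
block coming from $B_{j+1}$ has at most $2^{j+1}$ points, and its values
$\Delta_i^2$ sum to at most $\tau_j^2$. Apply H\"older's inequality to each
block.
\end{proof}

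\begin{proposition}\label{prop:order}
Let $0<s<1$, $s<t\le2$ and $\epsilon>0$. Suppose that
$\sum_jw(f_j)^s\le\epsilon$ for every packing. Then some enumeration of
$\Pi$ satisfies $\sum_i\Delta_i^t\le K\epsilon^{t/s}$, where $K$ depends only
on $s$ and $t$.
\end{proposition}

\begin{proof}
By scaling $w$ we may take $\epsilon=1$. Fix $p$ with $s<p<\min\{t,1\}$. For
a proper subset $B$ of $\Pi$, define on $\Pi\setminus B$
\[
 \kappa_x=\frac{w_x}{\sigma_B(x)},\qquad\mu_x=w_x\sigma_B(x),\qquad
 N_{xy}=\sqrt{\kappa_x}\,g_B(x,y)\sqrt{\kappa_y}
       =\sqrt{\mu_x\mu_y}\,\rho_B(x,y).
\]
Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $N$, with
orthonormal eigenvectors $v_l$.

Suppose that $\lambda_k>0$. The functions
$\chi_l=\lambda_l^{-1}g_B(\sqrt\kappa\,v_l)$, $l\le k$, vanish on $B$, are
orthonormal in $L^2(\kappa)$, and have $\Lambda(\chi_l)=1/\lambda_l$. Take
the packing from Lemma~\ref{lem:localize} with $\lambda=\lambda_k$. Its
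members vanish on $B$ and have unit energy, so $f_j\le\sigma_B$. Hence
$w(f_j)\ge\kappa(f_j^2)\ge\lambda_k/(64m^3)$. The hypothesis now gives
$\lambda_k\le Kk^{-1/s}\log^3(k+1)$. In particular,
\begin{equation}\label{eq:schatten}
 \sum_k\lambda_k^p\le K,\qquad\text{uniformly in }B .
\end{equation}

Note that $\tr N=U(B)$. For $x\notin B$, \eqref{eq:hit} gives
$\sigma_{B\cup\{x\}}(y)\le\sigma_B(y)(1-\frac12\rho_B(x,y)^2)$. If
$U(B)>0$, average over $x$ with law $\mu_x/U(B)$. This yields a point $x$
with
\[
 U(B)-U(B\cup\{x\})\ge\frac{\tr N^2}{2U(B)} .
\]
By H\"older's inequality,
$(\sum\lambda_k)^{2-p}\le(\sum\lambda_k^p)(\sum\lambda_k^2)^{1-p}$. By
\eqref{eq:schatten}, the decrease of $U$ is therefore at least
$c\,U(B)^{1+\beta}$, where $\beta=p/(1-p)$. So each added point increases
$U^{-\beta}$ by at least $c\beta$. Starting from the empty set, we find for
every $n\ge1$ a set $B$ with $|B|\le n$ and $U(B)\le Kn^{1-1/p}$.

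Lemma~\ref{lem:sampling}(a) now gives $\tau_j\le K2^{j(1/2-1/p)}$ for
$j\ge1$. If $w\ne0$, the single function $f=(g|_\Pi)w/\tau(\emptyset)$ is a
packing with $w(f)=\tau(\emptyset)$. Hence $\tau_0\le\tau(\emptyset)\le1$. By
Lemma~\ref{lem:sampling}(b), some enumeration satisfies
\[
 \sum_i\Delta_i^t\le K\sum_{j\ge0}2^{j(1-t/p)},
\]
and the series converges because $t>p$.
\end{proof}

\subsection{The threshold theorem}\label{sec:threshold}

For a cutset $\Pi$, let $w_x$ be the probability that the diffusion from $o$
first hits $\Pi$ at $x$. Then $\E[\varphi_o\mid\varphi|_\Pi]=w(\varphi)$.
With $B=\{x_1,\dots,x_{i-1}\}$, it follows that
$\Delta_i^2=g_B(o,o)-g_{B\cup\{x_i\}}(o,o)$. Thus \eqref{eq:hit} gives
\begin{equation}\label{eq:rhoDelta}
 \frac{\Delta_i^2}{g(o,o)}\le\rho_i^2\le\frac{\Delta_i^2}{g_\Pi(o,o)},\qquad
 \prod_i(1-\rho_i^2)=\frac{g_\Pi(o,o)}{g(o,o)} .
\end{equation}

\begin{lemma}\label{lem:first}
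Suppose that $\alpha\le1/2$, or that $G$ is a tree and $\alpha<1$. Then
$\Pp_\alpha(o\lr\infty)\le\sum_i\rho_i^{\,s}$ for every enumerated cutset.
\end{lemma}

\begin{proof}
Let $C_i$ be the cluster of $o$ formed by the loops that avoid
$x_1,\dots,x_i$. The last of these clusters contains finitely many vertices.
So if $o\lr\infty$, then $C_{i-1}\ne C_i$ for some $i$, and this forces
$x_i\in C_{i-1}$. The latter event has probability at most $\rho_i^s$. This
follows from Theorem~\ref{thm:twopoint}, or from \eqref{eq:tree2pt} and
\eqref{eq:betabounds}, in the network killed at $x_1,\dots,x_{i-1}$.
\end{proof}

Let $C_\Pi$ be the closure of the cluster of $o$ formed by the loops that
avoid $\Pi$, and put
\[
 \Psi_\alpha(\Pi)=\E_\alpha\,\mm(C_\Pi,\Pi).
\]
The following is the argument of Duminil-Copin and Tassion~\cite{DCT}, which
was adapted to cable soups in~\cite{CDL}. We sprinkle with whole loops.

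\begin{lemma}\label{lem:sprinkle}
If $0<\beta<1$ and $\psi:=\inf_\Pi\Psi_\beta(\Pi)>0$, then $\ac\le\beta$.
\end{lemma}

\begin{proof}
Let $\beta\le\alpha<1$ and $\theta_n(\alpha)=\Pp_\alpha(o\lr F_n)$. Let $A$
be the union of the clusters that meet $F_n$. Reveal the loops meeting
$F_n$, then the loops meeting those, and so on. After each stage, the
unrevealed loops form a Poisson process of loops that avoid the set explored
by the previous stage. Hence, given $A$, the loops avoiding $A$ form a soup
in its complement.

Within a cable, $A$ is a union of intervals that contain an endpoint of the
cable. Also, each vertex is interior to its own cluster. So on
$\{o\notin A\}$, the boundary $\Pi$ of the component of $o$ in
$\widetilde G\setminus\overline A$ is a cutset. Given $A$, the closed cluster
of $o$ has the law of $C_\Pi$.

Add an independent soup of intensity $\epsilon$. A new loop that meets both
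$C_\Pi$ and $\Pi$ almost surely joins $o$ to $F_n$, since it covers
neighbourhoods of the boundary points it visits. Therefore
\[
 \theta_n(\alpha+\epsilon)-\theta_n(\alpha)\ge
 \E_\alpha\bigl[\ind_{\{o\notin A\}}\bigl(1-e^{-\epsilon\mm(C_\Pi,\Pi)}\bigr)\bigr].
\]
The function $\Psi_\alpha$ increases with $\alpha$. By Fatou's lemma, the
lower right derivative of $\theta_n$ at $\alpha$ is at least
$(1-\theta_n(\alpha))\psi$. Since $\theta_n$ is increasing, integration gives
$\theta_n(\alpha)\ge(\alpha-\beta)(1-\theta_n(\alpha))\psi$. Letting
$n\to\infty$ shows that $\Pp_\alpha(o\lr\infty)>0$ for $\alpha>\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The exponent.} By \eqref{eq:rhoDelta},
\[
 1-\frac{g_\Pi(o,o)}{g(o,o)}\le\sum_i\rho_i^2\le\log\frac{g(o,o)}{g_\Pi(o,o)} .
\]
Taking $\Pi=F_n$ and using \eqref{eq:minimal} gives $D\le2$.

Let $o'$ be another vertex, and let $A$ be a compact neighbourhood of a path
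from $o$ to $o'$. If $\Pi$ contains a point $z\in A$, the left-hand side
above is at least $\rho(o,z)^2\ge c$. So for $t\le2$, any cutset with
sufficiently small $\sum\rho_i^t$ avoids $A$ and is also a cutset for $o'$.
For $B\subseteq\Pi$ we then have $\rho_B(o,o')\ge c$, and hence
$\rho_B(o',x)\le K\rho_B(o,x)$ by the supermultiplicativity following
\eqref{eq:hit}. Thus $D$ does not depend on the root.

\emph{The lower bound in \eqref{eq:main}.} If $\alpha<\min\{1/2,1-D/2\}$,
then $s>D$, and Lemma~\ref{lem:first} gives $\Pp_\alpha(o\lr\infty)=0$.

\emph{The upper bound in \eqref{eq:main}.} Since $\ac\le1$, we may assume
that $D>0$. Let $\max\{1/2,1-D/2\}<\alpha<1$, so that $s<\min\{1,D\}$. Fix
$t\in(s,D)$. Then $\sum\rho_i^t\ge\eta$ for some $\eta>0$ and all enumerated
cutsets.

Let $\Pi$ be a cutset, put $\bar w=w/\sqrt{g_\Pi(o,o)}$, and let $(f_j)$ be a
packing. The form $Q_{C_\Pi}$ depends only on the component of $o$ in
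$\widetilde G\setminus\Pi$. This component is a finite network whose
absorbing leaves come from $\Pi$ or are absorbing in $G$; we give the latter
the value zero. Apply Lemma~\ref{lem:det}, the inequality
$\log(1+z)\ge1-e^{-z}$, and Proposition~\ref{prop:source}. We obtain
\[
 \Psi_\alpha(\Pi)\ge\sum_j\E_\alpha\bigl[1-e^{-Q_{C_\Pi}(f_j)}\bigr]
 \ge\sum_j\bigl(1-\psi_\alpha(\bar w(f_j)^2)\bigr)
 \ge e^{-1}\sum_j\min\{1,\bar w(f_j)^s\}.
\]
Suppose that $\Psi_\alpha(\Pi)<e^{-1}$. Then
$\sum_j\bar w(f_j)^s\le e\Psi_\alpha(\Pi)$ for every packing. By
Proposition~\ref{prop:order} for $\bar w$ and by \eqref{eq:rhoDelta}, some
enumeration of $\Pi$ satisfies
\[
 \eta\le\sum_i\rho_i^t\le K\Psi_\alpha(\Pi)^{t/s}.
\]
Hence $\inf_\Pi\Psi_\alpha(\Pi)>0$, and Lemma~\ref{lem:sprinkle} gives
$\ac\le\alpha$.

\emph{Trees.} Let $D_{\mathrm H}=\dim_{\mathrm H}(\partial T,\delta)$. Along
every ray, $\rho(o,\cdot)$ decreases strictly to zero. So the closed ball of
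radius $r<1$ about a ray is the set of rays through its first vertex $x$ with
$\rho(o,x)\le r$, and $\partial T$ is compact. As
in~\cite[Section~2.3]{M}, for $t>D_{\mathrm H}$ there are therefore vertex
cutsets with arbitrarily small $\sum_x\rho(o,x)^t$. Since
$\rho_i\le\rho(o,x_i)$, we get $D\le D_{\mathrm H}$. For
$0<t<D_{\mathrm H}$, Frostman's lemma gives $\Cp_t(\partial T)>0$.

We check that $D_{\mathrm H}\le2$. Let $\mu$ be a probability measure on
$\partial T$. The variable $\sum_{x\in F_n}\mu(x)\varphi_x/g(o,x)$ has
covariance one with $\varphi_o$. By multiplicativity of $\rho$, its variance
is at most $\mathcal I_2(\mu)/g(o,o)$. Hence
$g(o,o)-g_{F_n}(o,o)\ge g(o,o)/\mathcal I_2(\mu)$, and \eqref{eq:minimal}
forces $\mathcal I_2(\mu)=\infty$.

If $s<D_{\mathrm H}$, then \eqref{eq:capacity} gives percolation, and
Lemma~\ref{lem:first} gives $D\ge s$. Thus $D=D_{\mathrm H}$. If $s>D$, then
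Lemma~\ref{lem:first} excludes percolation. Together with $\ac\le1$, this
proves $\ac(T)=1-D/2$.
\end{proof}

Put $\sigma(z)=\sqrt{g(z,z)}$. Suppose that $z$ lies at fraction $r$ along a
cable from $x$ to $y$. Then $\varphi_z$ is the sum of
$(1-r)\varphi_x+r\varphi_y$ and an independent variable. Since $g\ge0$,
\begin{equation}\label{eq:cablevar}
 \sigma(z)^2\ge(1-r)^2\sigma(x)^2+r^2\sigma(y)^2 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
For the first part, let $\phi(z)$ be the probability of avoiding the
absorbing leaves from $z$. By \eqref{eq:cablevar} and the linearity of $\phi$
on cables, $\sigma\ge c\phi$ on $\widetilde G$. A path that is never absorbed
hits every cutset, so $w(\phi)=\phi(o)>0$.

For an enumerated cutset, Gram--Schmidt orthogonalization writes
$\varphi_x=\sum_iA_{xi}\zeta_i$ on $\Pi$, with independent standard Gaussian
variables $\zeta_i$. Here $A_{xi}=g_B(x,x_i)/\sigma_B(x_i)\ge0$ with
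$B=\{x_1,\dots,x_{i-1}\}$. Then $\Delta_i=\sum_xw_xA_{xi}$ and
$\sum_iA_{xi}\ge\sigma(x)$. Hence $\sum_i\Delta_i\ge w(\sigma)\ge c\phi(o)$,
and \eqref{eq:rhoDelta} gives $D\ge1$.

For the second part, take $\Pi=F_n$. Then $U(\emptyset)\le K$, so
Lemma~\ref{lem:sampling}(a) gives
$\tau_j\le\min\{\tau(\emptyset),K2^{-j/2}\}$. By \eqref{eq:minimal},
$\tau(\emptyset)\to0$ as $n\to\infty$. For $1<t\le2$, the bound in
Lemma~\ref{lem:sampling}(b) tends to zero by dominated convergence. Thus
$D\le1$. The bounds on $\ac$ follow from \eqref{eq:main}.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Write $c_n=a^n(n+1)^{-\gamma}$. For $x$ at depth $n$, symmetry gives
\[
 g(o,x)=\sum_{k\ge n}2^{-k-1}c_k^{-1}\asymp2^{-n}c_n^{-1}.
\]
Also $g(x,x)\asymp c_n^{-1}$: it is at least the inverse of the total
conductance at $x$, and at most the resistance $2^ng(o,x)$ of the descendant
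tree. Hence $\rho(o,x)^2\asymp(4a)^{-n}(n+1)^\gamma$.

The energy $\mathcal I_t(\mu)$ is a combination, with positive coefficients,
of the sums $\sum_{x\in F_n}\mu(x)^2$. The uniform measure minimizes each of
these sums, so
\[
 \Cp_t(\partial T)^{-1}\asymp\sum_{n\ge0}2^{-n}(4a)^{nt/2}(n+1)^{-\gamma t/2}.
\]
By Theorems~\ref{thm:main} and~\ref{thm:capacity}, $D=\log4/\log(4a)$. At
$t=D$ the series converges exactly when $\gamma D>2$.
\end{proof}

For Proposition~\ref{prop:sharp} we \emph{split} each edge $e=xy$ into $M_e$
parallel cables of conductance $c_e/M_e$. This does not change $g$ on the
vertices. Let $\mathcal A_e$ be the event that one of these cables is covered
by loops that do not visit both $x$ and $y$.

\begin{lemma}\label{lem:split}
The numbers $M_e$ can be chosen with the following property. For every
$\alpha<1/2$, almost surely only finitely many $\mathcal A_e$ occur. For every
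$\alpha>1/2$, almost surely all but finitely many occur.
\end{lemma}

\begin{proof}
Write $M=M_e$ and $R=M/c_e$. Let $L$ be the local time at $x$ of the loops
that avoid $y$, and define $L'$ symmetrically. These variables are
independent, with the laws of $g_{\{y\}}(x,x)Z_\alpha$ and
$g_{\{x\}}(y,y)Z_\alpha$, whatever the splitting. Given $(L,L')$, the $M$
cables are covered independently.

The covering probability of one cable is unchanged if the rest of the network
is replaced by absorbing cables at $x$ and $y$ that preserve the laws of $L$
and $L'$. In the resulting tree,
\[
 \rho(x,y)^2=g_{\{y\}}(x,x)\,g_{\{x\}}(y,y)/R^2\le M^{-2}.
\]
So $\Pp_\alpha(\mathcal A_e)\le M^{1-s}$ by \eqref{eq:tree2pt} and
\eqref{eq:betabounds}. This tends to zero as $M\to\infty$ if $\alpha<1/2$.

Now let $1/2<\alpha<1$. Apply Proposition~\ref{prop:source} to a single
cable, with $o$ at its midpoint. Given $L$, the excursions from $x$ and the
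loops inside the cable join $x$ to the midpoint with probability at least
$1-\psi_\alpha(L/R)$. The same holds for $y$. By the Harris inequality, the
conditional covering probability is at least
$(1-\psi_\alpha(L/R))(1-\psi_\alpha(L'/R))$. For fixed $L,L'>0$ this is of
order $M^{-s}$. Since $s<1$, we get $\Pp_\alpha(\mathcal A_e)\to1$.

Enumerate the edges. Choose $M_e$ for the $j$th edge so that $\mathcal A_e$
has probability at most $2^{-j}$ at intensity $\frac12-\frac1{j+2}$, and at
least $1-2^{-j}$ at intensity $\frac12+\frac1{j+2}$. Monotonicity and the
Borel--Cantelli lemma finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
If $d<2$, write $d=2\gamma/(1+\gamma)$ and put
$N_n=(n+1)\lceil e^{\gamma n^2}\rceil$. If $d=2$, put
$N_n=\lceil e^{n^3}\rceil$. Let $b_n=e^{n^2}$. Take layers $F_n$ of $N_n$
vertices, with $F_0=\{o\}$. Join each vertex of $F_n$ to each vertex of
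$F_{n+1}$ by an edge of conductance $b_n/(N_nN_{n+1})$. Then split the edges
as in Lemma~\ref{lem:split}.

The layer index performs the walk on the half-line with conductances $b_n$.
After its first step, the walk is uniformly distributed within its current
layer. So for distinct $x\in F_n$ and $y\in F_m$,
\[
 g(x,y)\le\sum_{k\ge m\vee n}b_k^{-1}\le\frac2{b_{m\vee n}},\qquad
 g(x,x)\ge\frac{N_n}{2b_n},
\]
and therefore
\begin{equation}\label{eq:layers}
 \rho(x,y)^2\le\frac{16\,b_{m\wedge n}}{b_{m\vee n}N_mN_n}.
\end{equation}

\emph{The threshold.} For $\alpha>1/2$, Lemma~\ref{lem:split} gives an
infinite cluster. Let $\alpha<1/2$. By \eqref{eq:layers},
$\sum_{y\ne x}\rho(x,y)^2\le K/N_n$ for $x\in F_n$. By \eqref{eq:mass}, the
loops visiting both $x$ and $y$ have mass $-\log(1-\rho(x,y)^2)$. So there is
$n_0$ such that these masses sum over $y\ne x$ to at most one whenever $x$
lies beyond layer $n_0$.

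Consider chains $x_0,\gamma_1,x_1,\dots,\gamma_k,x_k$ of distinct vertices
beyond layer $n_0$ and distinct loops, where $\gamma_i$ visits $x_{i-1}$ and
$x_i$. By the Mecke formula, the expected number of such chains from a fixed
$x_0$ is at most $\alpha^k$. Each vertex lies on finitely many loops that
visit another vertex. By K\"onig's lemma, joining all pairs of vertices that
share a loop therefore produces only finite components. The other covered
cables belong to the finitely many edges for which $\mathcal A_e$ occurs.
Hence all clusters are finite, and $\ac=1/2$.

\emph{The dimension.} By \eqref{eq:layers}, the cutset $F_n$ has
$\sum\rho_i^t\le KN_n^{1-t/2}b_n^{-t/2}$. This gives $D\le d$.

For the converse, call the union of the closed cables between $F_n$ and
$F_{n+1}$ the $n$th slab. By \eqref{eq:cablevar} and the linearity of
$g(o,\cdot)$ on cables, points $z$ of this slab satisfy
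$\rho(o,z)^2\le e^{-n^2+O(n+1)}/N_n$.

Let $\Pi$ be an enumerated cutset. There is no killing, so for some $n$ the
$n$th slab has $w$-mass at least $2^{-n-1}$. Let $f$ equal one on that slab,
decrease linearly to zero across the adjacent slabs, and vanish elsewhere.
Then $\mathcal E(f)\le2b_{n+1}$ and $w(f)\ge2^{-n-1}$. Put
$\Pi'=\Pi\cap\{f>0\}$. Moving the points of $\Pi\setminus\Pi'$ to the front of
the enumeration can only decrease the terms $\rho_i$ that belong to $\Pi'$.
Hence, by \eqref{eq:rhoDelta},
\[
 \sum_{x_i\in\Pi'}\rho_i^2\ge\frac{\tau(\Pi\setminus\Pi')^2}{g(o,o)}
 \ge\frac{w(f)^2}{g(o,o)\,\mathcal E(f)}\ge e^{-n^2-O(n+1)} .
\]
The middle inequality is the Cauchy--Schwarz inequality for the form
$\Lambda$, since $f$ vanishes on $\Pi\setminus\Pi'$. Each term of the sum is
at most $e^{-n^2+O(n+1)}/N_{n-1}$, where $N_{-1}=1$. For $t<2$ we conclude
that
\[
 \sum_i\rho_i^t\ge N_{n-1}^{1-t/2}\,e^{-tn^2/2-O(n+1)} .
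\]
For $t<d$, the right-hand side is bounded away from zero uniformly in $n$.
Thus $D=d$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{CDL} Y.~Chang, H.~Du and X.~Li, Percolation threshold for metric
graph loop soup, \emph{Bernoulli} 30 (2024); arXiv:2304.08225.

\bibitem{DPR} A.~Drewitz, A.~Pr\'evost and P.-F.~Rodriguez, Cluster capacity
functionals and isomorphism theorems for Gaussian free fields,
\emph{Probab. Theory Related Fields} 183 (2022), 255--313.

\bibitem{DCT} H.~Duminil-Copin and V.~Tassion, A new proof of the sharpness
of the phase transition for Bernoulli percolation and the Ising model,
\emph{Comm. Math. Phys.} 343 (2016), 725--745.

\bibitem{En} J.~Enguehard, Sharp crossing exponents, truncated percolation,
and boundary excursions in the Brownian loop soup, arXiv:2611.35214.

\bibitem{JLQ} A.~Jego, T.~Lupu and W.~Qian, Crossing exponent in the
Brownian loop soup (2025).

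\bibitem{Ka} J.~Kahn, Inequality of two critical probabilities for
percolation, \emph{Electron. Comm. Probab.} 8 (2003), 184--187.

\bibitem{LW} G.~F.~Lawler and W.~Werner, The Brownian loop soup,
\emph{Probab. Theory Related Fields} 128 (2004), 565--588.

\bibitem{LJ} Y.~Le Jan, \emph{Markov Paths, Loops and Fields}, Lecture Notes
in Math. 2026, Springer, 2011.

\bibitem{LOT} J.~R.~Lee, S.~Oveis Gharan and L.~Trevisan, Multiway spectral
partitioning and higher-order Cheeger inequalities, \emph{J. ACM} 61 (2014),
Article 37.

\bibitem{LRTV} A.~Louis, P.~Raghavendra, P.~Tetali and S.~Vempala, Many
sparse cuts via higher eigenvalues, \emph{Proc. 44th ACM STOC} (2012),
1131--1140.

\bibitem{Lu16} T.~Lupu, From loop clusters and random interlacements to the
free field, \emph{Ann. Probab.} 44 (2016), 2117--2146.

\bibitem{Lu18} T.~Lupu, Poisson ensembles of loops of one-dimensional
diffusions, \emph{M\'em. Soc. Math. Fr.} 158 (2018).

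\bibitem{LuW} T.~Lupu and W.~Werner, The random pseudo-metric on a graph
defined via the zero-set of the Gaussian free field on its metric graph,
\emph{Probab. Theory Related Fields} 171 (2018), 775--818.

\bibitem{Ly90} R.~Lyons, Random walks and percolation on trees,
\emph{Ann. Probab.} 18 (1990), 931--958.

\bibitem{Ly92} R.~Lyons, Random walks, capacity and percolation on trees,
\emph{Ann. Probab.} 20 (1992), 2043--2088.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and
Networks}, Cambridge University Press, 2016.

\bibitem{M} C.~M\"onch, Loop soup percolation and boundary dimension on
metric trees, arXiv:2610.12053.

\bibitem{PP} R.~Pemantle and Y.~Peres, Critical random walk in random
environment on trees, \emph{Ann. Probab.} 23 (1995), 105--140.

\bibitem{Pi} G.~Pisier, Remarques sur un r\'esultat non publi\'e de
B.~Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981},
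Expos\'e~5, \'Ecole Polytechnique.

\bibitem{Ta} P.~Tang, A note on some critical thresholds of Bernoulli
percolation, arXiv:2012.01135.

\end{thebibliography}
\end{document}
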